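# Flux Response of the Holographic Insulator/Superconductor Transition with Backreaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the response of a holographic insulator on a cylinder to a Wilson line, including gravitational backreaction at the onset of superconductivity. We prove that the Little-Parks degeneracy is lifted at every value of the gravitational coupling. Below a critical charge the response changes sign: the flux promotes condensation, which is impossible in the holographic conductor. For a scalar with the charge of a chiral primary, the critical chemical potential at the supersymmetric flux is found exactly. We also determine which fluxoid condenses first, and find that the answer depends qualitatively on the dimension. Finally, for the nonlinear probe theory in 2+1 dimensions, we compute the ground-state energy at large flux and prove that the ground state breaks translations around the cylinder.

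## 1 Introduction

Holographic superconductors (SCs) come with two kinds of normal phase. One is a conductor, dual to a black brane (BB) [1]. The other is an insulator, dual to the AdS Soliton, in which a spatial circle of radius $R$ closes off in the bulk [2].

Montull, Pujolàs, Salvio and Silva [3,4] found that a Wilson line $a\equiv a_\chi$ on this circle distinguishes the two. The conductor/SC transition has the Little-Parks (LP) period $1/R$ in $a$. In the insulator/SC transition, unsuppressed Aharonov-Bohm effects destroy this period. Their Soliton results are numerical. They concern a massless scalar in $d=3,4$ boundary spacetime dimensions, in the probe limit, with a condensate of definite winding (fluxoid) number $m$. Two questions were left open:

(a) What does gravitational backreaction do to the flux response?

(b) Can configurations without axial symmetry have lower energy than the fluxoids?

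The probe calculation was extended to Gauss-Bonnet gravity in [5]. Both [4] and [5] expected backreaction to preserve the qualitative picture. Backreacted hairy Solitons were constructed numerically without flux in [6], and with the winding gauged away in [7]; for $d=2$ see [8]. The backreacted normal phase is known exactly [9]. Its charged normal modes were computed numerically by Lu, Zhang and Mann [10], in units of the tip radius. They observed different level patterns for $d=3$ and $d=4$ at large scalar charge. A softening of neutral modes by the Wilson line is discussed in [11].

Here we answer (a) for the onset of superconductivity and (b) at large flux. Let $\Delta$ be the dimension of the condensing operator and $\gamma$ its charge in gravitational units, so that $\gamma=\infty$ is the probe limit. Let $\mu_m(a)$ be the chemical potential at which the $m$-th fluxoid mode becomes gapless, and let $\mu_c=\min_m\mu_m$. We prove the following.

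* **No LP period** (Section 3.2). For every $d\ge3$, $\Delta\ge d/2$ and finite $\gamma$, no arc of a curve $\mu_m(a)$ is a translate in $a$ of another such arc.
* **Reversal** (Sections 3.3 and 3.4). Below a critical charge, a small flux lowers $\mu_c$. For the massless scalar with $\gamma=d=3\,(4)$, the product $\mu_cR$ decreases strictly from its zero-flux value $1.81\,(1.70)$, quoted in [4], to exactly $3/2\,(4/3)$ at the supersymmetric flux.
* **Selection of the fluxoid** (Sections 4.1 and 4.2). For the massless scalar in $d=3$, the mode $m=0$ condenses first on every Soliton of negative energy, at any charge. For $d\ge4$ the probe theory has infinitely many changes of $m$ along the critical line. We compute their mean spacing.
* **Symmetry breaking** (Section 4.3). In the probe theory with $d=3$, at large flux and just above the critical line, every fluxoid lies above the ground state by an amount that we compute.

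Section 2 sets up the problem, Sections 3 and 4 contain the derivations, and Section 5 discusses their range of validity.

## 2 Preliminaries

### 2.1 The holographic model

With the AdS radius set to one, the action is

$$S=\int d^{d+1}x\sqrt{-G}\left\{\frac{\mathcal R+d(d-1)}{16\pi G_N}-\frac1{g^2}\Big[\tfrac14\mathcal F^2+|D\Psi|^2+M^2|\Psi|^2\Big]\right\},$$

where $D=\partial-iA$ and $M^2=\Delta(\Delta-d)$. We take $d\ge3$ and $\Delta\ge d/2$, and define

$$n=d-2,\qquad \gamma^2=\frac{(d-1)g^2}{8\pi nG_N}.$$

The insulating phase is the double Wick rotation of the Reissner-Nordström brane [9], with a constant $A_0=\mu$:

$$ds^2=\frac1{z^2}\Big[-dt^2+dy_{n}^2+f\,d\chi^2+\frac{dz^2}f\Big],\qquad A_\chi=a\,\tau .$$

Here and below

$$u=z/z_0,\qquad v=u^n,\qquad \tau=1-v,\qquad f_0=1-u^d,\qquad f_1=1-u^{2d-2},$$

$$f=(1-s)f_0+sf_1=f_0+s\,u^d\tau,\qquad s=Q^2 .$$

The Einstein equations and smoothness at the tip $u=1$ require

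$$b\equiv az_0=\gamma Q,\qquad k\equiv\frac{z_0}R=\frac{d+ns}2,\qquad\text{so that}\qquad aR=\frac{2\gamma Q}{d+nQ^2}.\tag{1}$$

We keep $R$ fixed and follow the branch $|Q|<Q_*=\sqrt{d/n}$, which contains the AdS Soliton. It covers $|a|<a_*\equiv a(Q_*)$. Its energy density is $-(1-s)/(16\pi G_Nz_0^d)$. For $d=3,4$ the zero-energy solution $s=1$ is supersymmetric [9]. The probe limit is $s=0$ with $b$ arbitrary.

If $\Psi$ carries $N$ units of the fundamental charge, large gauge transformations produce copies of this branch shifted by $N/R$ [4]. All our statements concern a single copy.

### 2.2 The onset of superconductivity

At linear order $\Psi$ decouples from the metric and gauge perturbations. The equation for a static mode $\psi(u)e^{im\chi/R}$ is therefore exact in $G_N$:

$$-u^{d-1}\big(u^{1-d}f\psi'\big)'+\Big[\frac{M^2}{u^2}+\frac{P_m^2}f\Big]\psi=\lambda\psi,\qquad P_m=b\tau-mk,\qquad\lambda=\mu^2z_0^2.\tag{2}$$

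The boundary conditions are $\psi\sim u^\Delta$ at $u=0$ and $\psi\sim(1-u)^{|m|/2}$ at the tip. Let $\lambda_m$ be the lowest eigenvalue and $\psi_m>0$ its eigenfunction. Then $\mu_m^2R^2=\lambda_m/k^2$. The value $\mu_c$ is the threshold of the scalar instability, and it is the transition line whenever the transition is continuous.

Writing $\psi=u^\Delta h$ and $\alpha=2\Delta+1-d$ gives

$$\lambda_m=\min_{\int u^\alpha h^2=1}\ \int_0^1du\,u^\alpha\Big[fh'^2+\Big(\Delta^2v+sU+\frac{P_m^2}f\Big)h^2\Big],\qquad U=n\Delta v^2-\Delta^2v\tau .\tag{3}$$

The ratio $f/f_0$ is bounded above and below and is analytic in $Q$. These forms thus have a $Q$-independent domain and make up an analytic family of type (B). The simple eigenvalue $\lambda_m$ is then real-analytic for all real $Q$ [12, Ch. VII, §4]. Since $f\ge f_0$, we also have $\lambda_m\ge\lambda_0|_{a=0}>0$.

Because $\mu_m(-a)=\mu_{-m}(a)$, we take $a\ge0$ except in Section 3.2. From $P_m^2-P_0^2=mk(mk-2b\tau)$ we get

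$$\mu_m>\mu_0\quad\text{if }m<0,\qquad\text{or if }m>0\text{ and }aR\le\tfrac12 .\tag{4}$$

### 2.3 Two comparison rules

We use Barta's local energy [13], in the spirit of the level-ordering theorems for particles in magnetic fields [14]. For a function $w(u)$, set

$$E_m[w]=\frac{M^2}{u^2}+\frac{P_m^2-w^2}f-w'+\frac{d-1}u\,w .$$

Eq. (2) says that $E_m[w_m]=\lambda_m$ for $w_m=f\psi_m'/\psi_m$. With $\omega=u^{1-d}\psi_m\exp\int w/f>0$, differentiation gives

$$Y'=\omega\,\big(E_m[w]-\lambda_m\big),\qquad Y\equiv\omega\,(w_m-w).\tag{5}$$

Suppose that $w$ is smooth on $(0,1]$, with $w(1)=-|m|k$ and $w=\nu/u+O(1)$ near $u=0$. Then $Y(1)=0$, and two rules follow.

**Rule 1.** *If $\nu=\Delta$, then $\lambda_m$ is the average of $E_m[w]$ with weight $\omega$.* Indeed $Y(0)=0$, and we integrate (5).

**Rule 2.** *If $m=0$, $\nu<\Delta$ and $E_0[w]$ is non-increasing, then $w_0\ge w$.* Indeed $Y>0$ near $u=0$, and $Y'$ can only change sign from positive to negative. Since $Y(1)=0$, it follows that $Y\ge0$.

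## 3 Response to a Wilson line

### 3.1 The conductor/SC transition

On the BB the circle never shrinks. The map $\Psi\to e^{i\chi/R}\Psi$, $A_\chi\to A_\chi+1/R$ takes regular solutions to regular solutions, so the LP period survives backreaction [3].

In the normal phase $A_\chi=a$ is flat, and the metric does not depend on it. The flux enters the static scalar operator only through the non-negative term $(a-m/R)^2$. Hence a Wilson line never promotes the instability of the conductor, whatever the value of $\gamma$.

### 3.2 The insulator/SC transition: uplifting of the flux period

In the probe limit, (3) gives $\mu_c(a)>\mu_c(0)$ for all $a\neq0$, which excludes any period. This inequality can fail with backreaction, but the following holds.

*Let $\gamma$ be finite. For any integers $m,m'$ and any shift $\ell\ne0$, the equation $\mu_m(a+\ell)=\mu_{m'}(a)$ has only isolated solutions. In particular, $\mu_c(a+\ell)=\mu_c(a)$ holds on no interval.*

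We may assume $0<\ell<2a_*$. If a solution were not isolated, analyticity would extend the equality to all of $-a_*<a<a_*-\ell$. Put $\Lambda(Q)=\lambda_m/k^2$. For $Q$ just below $Q_*$ we would have

$$\Lambda(Q)=R^2\mu_{m'}^2\big(a(Q)-\ell\big).$$

Both sides are analytic near $Q_*$, because $a_*-\ell$ is an interior point of the branch. By (1), the right side is invariant under $Q\to Q_*^2/Q$. Thus $\Lambda(Q)=\Lambda(Q_*^2/Q)$ near $Q_*$, and by analyticity for all $Q>0$. This forces $\Lambda(Q)\to\Lambda(0)>0$ as $Q\to\infty$.

Now insert in (3) a fixed $h$ with compact support in $(0,1)$. On that support $f$ is of order $Q^2$ and $P_m=O(Q^2)$, so $\lambda_m=O(Q^2)$. Since $k^2$ grows like $Q^4$, we get $\Lambda\to0$, a contradiction. The statement about $\mu_c$ follows because there are only countably many pairs $(m,m')$.

### 3.3 Reversal of the response

The flux has two opposite effects. It adds the diamagnetic term $P_0^2/f$ to (2), which raises the gap. It also increases $z_0$ at fixed $R$, which lowers the gap.

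Define the quadratic forms

$$T_0=\int u^\alpha\big[f_0h'^2+\Delta^2v\,h^2\big],\qquad T_1=\int u^\alpha\Big[u^d\tau\,h'^2+\Big(U+\frac{\gamma^2\tau^2}{f_0}\Big)h^2\Big].$$

Let $j=k-ns$, which lies in $(0,d/2]$ on our branch. Note that

$$(n-k\partial_s)\frac sf=\frac{ns}f-\frac{kf_0}{f^2}\ge-\frac jf\ge-\frac j{f_0}.$$

The Feynman-Hellmann formula applied to (3) then gives

$$-k^3\frac{d(\mu_0^2R^2)}{ds}=n\lambda_0-k\frac{d\lambda_0}{ds}\ \ge\ nT_0-jT_1,\tag{6}$$

where the forms are evaluated on the normalized ground state. Equality holds at $s=0$, where $j=d/2$. Using $v=v^2+v\tau$, we find

$$nT_0-\frac d2T_1=\int u^\alpha\Big[Kh'^2+\Big(Z-\frac d2\frac{\gamma^2\tau^2}{f_0}\Big)h^2\Big],\tag{7}$$

$$K=nf_0-\tfrac d2u^d\tau,\qquad Z=n\Delta\big(\Delta-\tfrac d2\big)v^2+\big(n+\tfrac d2\big)\Delta^2v\tau .$$

The function $Z$ is positive on $(0,1)$. So is $K$, because $u^d\tau/n=u^d\int_u^1x^{n-1}dx\le f_0/d$. Together with (1) and (4), this proves the small-flux law.

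*For every $d$ and $\Delta$ there is a critical charge $\gamma_*>0$ such that*

$$\mu_c^2(a)=\mu_c^2(0)+\kappa\Big(1-\frac{\gamma_*^2}{\gamma^2}\Big)a^2+O(a^4).\tag{8}$$

*In terms of the normalized zero-flux ground state $h$,*

$$\kappa=\int u^\alpha\frac{\tau^2}{f_0}h^2,\qquad\gamma_*^2=\frac2{d\kappa}\int u^\alpha\big(Kh'^2+Zh^2\big).$$

The reversal is not confined to small flux.

*Let $d=3$ or $4$, $\Delta\ge d-1$ and $\gamma\le\Delta$. Then $\mu_0$ decreases strictly on the whole branch $0\le a<a_*$. Consequently $\mu_c(a)<\mu_c(0)$ for all $a\ne0$, and $\gamma_*>\Delta$.*

The right side of (6) is linear in $j$ and positive at $j=0$. It therefore suffices to show that (7) is positive for every $h\ne0$.

First, $K\ge n\tau$. The difference equals $u\tau(1+u-\frac32u^2)$ for $d=3$ and $2v\tau^2$ for $d=4$.

Second, expand $\int u^\alpha n\tau\,(h'+cu\tau h/n)^2\ge0$ and integrate the cross term by parts. The boundary terms vanish, leaving

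$$\int u^\alpha n\tau h'^2\ge\int u^\alpha\Big[c(2\Delta-n)\tau^2-2nc\,v\tau-\frac{c^2}nu^2\tau^3\Big]h^2 .$$

Choose $c=(d-1)\Delta/2$. Our hypotheses give

$$c(2\Delta-n)\ge\tfrac d2\Delta^2,\qquad 2nc\le n\Delta^2,\qquad c^2/n\le\tfrac d2\Delta^2,\qquad u^2\le v .$$

Hence

$$\int u^\alpha Kh'^2\ge\Delta^2\int u^\alpha\Big[\tfrac d2\tau^2-nv\tau-\tfrac d2v\tau^2\Big]h^2.\tag{9}$$

Third, $\tau^2/f_0=\tau^2+\tau u^d(\tau/f_0)\le\tau^2+\tau v^2$, since $\tau\le f_0$ and $u^d\le v^2$. For $\gamma\le\Delta$ this gives

$$Z-\frac d2\frac{\gamma^2\tau^2}{f_0}\ge n\Delta\big(\Delta-\tfrac d2\big)v^2-\Delta^2\Big[\tfrac d2\tau^2-nv\tau-\tfrac d2v\tau^2\Big].\tag{10}$$

The brackets in (9) and (10) cancel. Thus (7) is at least $n\Delta(\Delta-\frac d2)\int u^\alpha v^2h^2>0$, as required.

An insulator held slightly below $\mu_c(0)$ is therefore driven through its superconducting threshold by the flux alone.

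### 3.4 An exactly solvable point

Take $s=1$ and $\gamma=\Delta$, so that $b=\Delta$ and $k=d-1$. For $m\le0$, put $c=\Delta-mk$ and

$$w=\frac\Delta u-c\,u^{d-1}.$$

Then $w(1)=-|m|k$ and $P_m=c-\Delta v$. One finds

$$P_m^2-w^2=f_1\Big(c^2-\frac{\Delta^2}{u^2}\Big),\qquad -w'+\frac{d-1}uw=\frac{d\Delta}{u^2}.$$

Hence $E_m[w]=c^2$ is constant. Rule 1 gives $\lambda_m=c^2$, and (5) gives $w_m=w$.

*At $s=1$ and $\gamma=\Delta$, in every dimension,*

$$\mu_m=a+\frac{|m|}R\quad(m\le0),\qquad aR=\frac\Delta{d-1}.\tag{11}$$

In Section 4.1 we show that the modes $m>0$ lie above $m=0$ when $d=3,4$. In those dimensions $\mu_cR=\Delta/(d-1)$ exactly.

The derivation does not use supersymmetry, but supersymmetry explains the condition $\gamma=\Delta$. At $s=1$ a field of unit R-charge sees half a flux quantum [9]. Our scalar then has R-charge $2\gamma/(d-1)$, and $\gamma=\Delta$ is the relation obeyed by a chiral primary.

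## 4 Fluxoids

### 4.1 Which fluxoid condenses first

*Let $s\le1$, the probe limit included. Then $\mu_m>\mu_0$ for all $m\neq0$ in each of these cases:*

$$\text{(i)}\ \ d=3,\ \ M^2\ge-\tfrac32(1-s);\qquad\qquad\text{(ii)}\ \ d=3,4,\ \ M^2+db\ge(d-1)\,b^2/k .$$

By (4) we may assume $p\equiv mk\ge k$ and $2b>k$.

In case (i), take $\underline w=b\tau+f/u$, for which $\nu=1<\Delta$. Its local energy is

$$E_0[\underline w]=b+\frac{M^2+2}{u^2}+(1-s)u+2su^2 .$$

This is non-increasing when $2(M^2+2)\ge1+3s$, which is condition (i). Rule 2 gives $w_0\ge\underline w$, strictly near $u=0$. Now

$$E_m[w_0-p]-\lambda_0=\frac{2p}f\,(w_0-\underline w),$$

so Rule 1 gives $\lambda_m>\lambda_0$.

In case (ii), take $\underline w=bf_0/u$. The identity $f_0^2-u^2\tau^2=(1-u^2)f_1$ gives

$$E_0[\underline w]=\frac{M^2+db}{u^2}-b^2\Big(\frac1{u^2}-1\Big)r,\qquad r\equiv\frac{f_1}f,$$

$$\frac{dE_0[\underline w]}{du}=-\frac2{u^3}\big(M^2+db-b^2r\big)-b^2\Big(\frac1{u^2}-1\Big)r'.$$

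The function $1/r=s+(1-s)f_0/f_1$ is non-increasing, and $r(1)=(d-1)/k$. Condition (ii) therefore makes $E_0[\underline w]$ non-increasing.

Since $k\le d-1$, condition (ii) also gives $\Delta(\Delta-d)\ge b(b-d)$. Hence $b\le\Delta$, with equality only at the point of Section 3.4, where $w_0=\underline w$. Otherwise Rule 2 applies. In both cases $uw_0-b\tau\ge b(f_0-\tau)=bv(1-u^2)$. On $(0,1)$ we then have

$$\frac fp\Big(E_m[w_0-pu]-\lambda_0\Big)=p(1-u^2)+2(uw_0-b\tau)-nf>k(1-u^2)(1+v)-nf .$$

The last expression equals

$$\tfrac12\tau\big[1+4u+u^2+s\big((1+u)^2-2u^3\big)\big]\quad(d=3),\qquad s\tau^2(1+2v)\quad(d=4).$$

Both are non-negative, and Rule 1 completes the proof.

Condition (ii) holds in three situations of interest.

* It holds with equality at the solvable point of Section 3.4.
* It holds for $\Delta\ge d$, $\gamma\le\Delta$ and all $s\le1$. There $(d-1)b/k\le\Delta$ and $b\le\Delta$, so $(d-1)b^2/k-db\le b(\Delta-d)\le M^2$. By Section 3.3, $\mu_c$ itself then decreases strictly. This includes the massless example of the Introduction.
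* It holds for $M^2\ge0$ and $aR\le d/(d-1)$, at any charge. For Cooper pairs ($N=2$) the fundamental domain is $|aR|\le1$, so no LP cusp occurs inside it.

### 4.2 Large flux

By (1), large flux requires large charge, so from now on we work in the probe limit. Strong-field oscillations in ordinary Ginzburg-Landau theory are analysed in [15]. Here we find the following.

*Let $\Delta\ge(d+1)/2$, and let $m(a)$ be any fluxoid number attaining $\mu_c(a)$. Then*

$$\lim_{a\to\infty}\frac{m(a)}{aR}=\begin{cases}1,& d\ge4,\\[2pt] 1-(2M^2+4)^{1/3},& d=3,\ \ -2\le M^2<-\tfrac32,\\[2pt] 0,& d=3,\ \ M^2\ge-\tfrac32 .\end{cases}\tag{12}$$

Put $\psi=u^{(d-1)/2}\phi$ with $\int\phi^2du=1$. Completing a square and integrating by parts, the Rayleigh quotient of (2) becomes

$$\int\Big[f\phi'^2+\Big(\frac{P_m^2}f+V\Big)\phi^2\Big]=\int\Big[f\Big(\phi'-\frac{P_m}f\phi\Big)^2+\big(nbu^{n-1}+V\big)\phi^2\Big],\tag{13}$$

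$$V=\frac{M^2+(d^2-1)/4}{u^2}+\frac{(d-1)^2}4\,v\ \ge0 .$$

Fix $u_1\in(0,1)$, and let $m$ be the integer nearest to $b(1-u_1^n)/k$. Use the trial function

$$\phi\propto\eta(u)\exp\int^u\frac{P_m}f,\tag{14}$$

where $\eta$ is a fixed cutoff, supported in $(0,1)$ and equal to one near $u_1$. The exponential peaks at the zero of $P_m$, which tends to $u_1$, and has width $O(b^{-1/2})$. So $\phi^2du$ concentrates at $u_1$. The square in (13) involves only $\eta'$ and is exponentially small.

Since $u_1$ is arbitrary, $\min_m\lambda_m\le b+\inf V+o(1)$ for $d=3$, and $\min_m\lambda_m=o(b)$ for $d\ge4$.

Now apply (13) to the true ground state. Its right side, together with these bounds, forces $\phi^2du$ to concentrate at one point $u_*$. For $d\ge4$ this is $u_*=0$. For $d=3$ it is the unique minimum of $V$ on $[0,1]$, namely $u_*=\min\{1,(2M^2+4)^{1/3}\}$. The left side of (13), with $f\le1$, gives

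$$\int\Big(\tau-\frac m{aR}\Big)^2\phi^2\le\frac{\lambda_m}{b^2}\to0 .$$

Hence $m/(aR)\to1-u_*^n$, which is (12).

For $d\ge4$, the mean flux per unit of winding thus returns to the LP value, although $\mu_c$ is not periodic. For $d=3$ it varies continuously with the mass and diverges at $M^2=-3/2$. In particular, the threshold in case (i) is sharp in the probe limit.

### 4.3 Breaking of the axial symmetry

We now turn to the nonlinear probe theory with $d=3$ and $M^2\ge-3/2$, and set $z_0=g=1$. The fields may depend arbitrarily on $u$ and $\chi$. We take them independent of $y$, with $A_y=0$; relaxing this could only lower the ground-state energy. The argument is related to those used for rotating Bose gases [16], but here the interaction comes from the bulk gauge field.

Let $\Sigma$ be the disc with metric $du^2/f+f\,d\chi^2$. Integrals and $L^2$ norms on it use the measure $du\,d\chi/2\pi R$. Write $\Psi=u\phi$ and $\Pi=iD_t\phi$, with $\phi=0$ on the boundary. The magnetic field on $\Sigma$ is $b+\beta$, where $\int\beta=0$ because the total flux is fixed. After solving Gauss's law, the energy above the normal state is

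$$\mathcal E=\int\Big[|\Pi|^2+|D\phi|^2+V|\phi|^2+\tfrac12\beta^2\Big]+\tfrac12\mathcal D(\varrho),\qquad V=\frac{M^2+2}{u^2}+u .$$

Here $\varrho=2\,\mathrm{Re}(\bar\phi\,\Pi)$ is the charge density, and

$$\mathcal D(\varrho)=\sup_\eta\int\big(2\eta\varrho-|\nabla\eta|^2\big)$$

is the Coulomb form, with $\eta$ smooth and compactly supported in the interior. Critical points of $\mathcal E$ at fixed $\int\varrho$ solve the static field equations, with $\mu$ as Lagrange multiplier. We call a configuration a *fluxoid* if, in some gauge, $\phi=\phi(u)e^{im\chi/R}$ and the spatial gauge field is $A_\chi(u)\,d\chi$. This class contains the Ansatz of [4].

*Fix $q>0$ and take the total charge $\int\varrho=q/\sqrt b$. A minimizer of $\mathcal E$ exists, and as $b\to\infty$*

$$\min\mathcal E=q+\frac q{2b}\big(I_*+o(1)\big),\qquad\inf_{\rm fluxoids}\mathcal E=q+\frac q{2b}\big(I_*+\delta+o(1)\big),\tag{15}$$

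*where the infimum includes all $m$. With $\Gamma=-fV'/q$ and $F_*=\min\{1,\Gamma/2\}$, the constants are*

$$I_*=V(1)+q\int_0^1\frac{du}f\Big[\Gamma(1-F_*)+F_*^2\Big],\qquad\delta=q\int_0^1\frac{du}f\,\min\{F_*,1-F_*\}^2>0 .$$

We will show that the energy is governed by the functional

$$I(\sigma)=\int V\,d\sigma+q\,\mathcal D(\sigma)$$

on probability measures $\sigma$ on $\Sigma$.

**Existence.** Take a minimizing sequence at fixed $b$. In Coulomb gauge $A$ is bounded in $H^1$. The inequality $|\nabla|\phi||\le|D\phi|$ bounds $\phi$ in $L^4$, and then $\nabla\phi=D\phi+iA\phi$ is bounded in $L^2$. Along a subsequence, $A$ and $\phi$ converge weakly in $H^1$ and strongly in $L^4$, while $\Pi$ converges weakly in $L^2$. The charge passes to the limit, and each term of $\mathcal E$ is lower semicontinuous.

**The limiting problem.** By convexity, averaging $\sigma$ over $\chi$ does not increase $I$. For an axially symmetric measure, let $F(u)$ be the weight of the region between $u$ and the tip. Gauss's law gives $\mathcal D=\int F^2du/f$, so

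$$I=V(1)+q\int_0^1\frac{du}f\Big[\Gamma(1-F)+F^2\Big].\tag{16}$$

Over $0\le F\le1$, the integrand is minimized pointwise by $F_*$. The function

$$\Gamma=\frac{1-u^3}q\Big(\frac{2M^2+4}{u^3}-1\Big)$$

decreases from $\infty$ to $0$, so $F_*$ does define a probability measure $\sigma_*$. Hence $\min I=I_*$. The minimizer is unique because $\mathcal D$ is strictly convex.

For the uniform measure on a single circle, $F$ takes only the values $0$ and $1$. The best choice is $F=1$ exactly where $\Gamma>1$, which makes the bracket in (16) equal to $\min\{1,\Gamma\}$. This exceeds the pointwise minimum by $\min\{F_*,1-F_*\}^2$. The minimum over circles is therefore $I_*+\delta$.

**Upper bounds.** Let $\sigma$ consist of finitely many uniform circles at $u_i\in(0,1)$, with weights $\theta_i$. Take normalized functions $\phi_i$ of the form (14), with disjoint supports, and set

$$\phi=\sqrt{\frac q{2b}}\,\sum_i\sqrt{\theta_i}\,\phi_i(u)\,e^{im_i\chi/R},\qquad\Pi=\sqrt b\,\phi,\qquad\beta=0 .$$

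This configuration has the required charge. By (13), its energy is $q+\frac q{2b}(I(\sigma)+o(1))$. One circle gives the upper bound for fluxoids. The step functions $F=\lfloor JF_*\rfloor/J$ with $J\to\infty$ give the upper bound $I_*$, by dominated convergence in (16).

**Lower bounds.** Consider any sequence of configurations with $b\to\infty$ and $\mathcal E\le q+O(1/b)$. Then $\|D\phi\|$ and $\|\beta\|$ are bounded. We use the Bogomolny and Ladyzhenskaya inequalities,

$$\int|D\phi|^2\ge\int(b+\beta)|\phi|^2,\qquad\int|\phi|^4\le C\|\phi\|^2\|D\phi\|^2 .$$

They give $b\|\phi\|^2\le C+C\|\phi\|$, so both $\|\phi\|^2$ and $\int|\phi|^4$ are $O(1/b)$.

Put $\xi=\Pi-\sqrt b\,\phi$, so that $|\Pi|^2=|\xi|^2+\sqrt b\,\varrho-b|\phi|^2$. The Bogomolny inequality and $\beta|\phi|^2+\frac12\beta^2\ge-\frac12|\phi|^4$ yield

$$\mathcal E-q\ \ge\ \|\xi\|^2+\int V|\phi|^2+\tfrac12\mathcal D(\varrho)-\tfrac12\int|\phi|^4.\tag{17}$$

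Each positive term on the right is therefore $O(1/b)$. In particular, the densities $2b|\phi|^2/q$ and $\sqrt b\,\varrho/q$ differ by $O(b^{-1/2})$ in $L^1$. Along a subsequence they converge weakly to the same probability measure $\sigma$.

Both terms of $I$ are lower semicontinuous, so $I(\sigma)<\infty$. This implies that $\sigma$ has no atoms, since $V$ is infinite on the boundary and an interior point charge has infinite Coulomb energy.

It remains to remove the last term of (17). In a Cartesian chart of the disc, extend $|\phi|$ by zero and tile the plane with closed squares $S$ of side $\epsilon$. On each square, with $C$ independent of $\epsilon$,

$$\int_S|\phi|^4\le C\int_S|\phi|^2\int_S\big(|\nabla|\phi||^2+\epsilon^{-2}|\phi|^2\big).$$

Summing over squares gives $\limsup\, b\int|\phi|^4\le C\max_S\sigma(S)$. The right side tends to zero with $\epsilon$, because $\sigma$ has no atoms. Thus (17) implies

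$$\liminf\frac{2b}q(\mathcal E-q)\ge I(\sigma)\ge I_* .$$

For a fluxoid, $|A_\chi-b(1-u)|\le\|\beta\|$, and $\int(A_\chi-mk)^2|\phi|^2\le\|D\phi\|^2$. Therefore

$$\int\Big(1-u-\frac{mk}b\Big)^2\,\frac{2b}q|\phi|^2=O(1/b).$$

The limit $\sigma$ is then a single uniform circle, and $I(\sigma)\ge I_*+\delta$. This completes the proof of (15).

A configuration invariant under $\chi$ translations, up to gauge transformations, is a fluxoid. To see this, choose a gauge with $A=A_\chi(u)d\chi$. The compensating transformations are then constant phases, so $\phi$ has definite $m$. Since $\delta>0$, we conclude:

*At sufficiently large flux, the ground state breaks translations around the cylinder. Its normalized bulk charge distribution tends to $\sigma_*$, which fills the cap $\Gamma\le2$ around the tip.*

The energy per unit charge of these states exceeds $\mu_c$ only by a relative amount $O(1/b)$. Moreover, a state minimizing $\mathcal E-\mu\int\varrho$ also minimizes $\mathcal E$ at its own charge. Fluxoids with these charges are therefore not ground states at fixed $\mu$ either.

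## 5 Conclusions and discussion

The lifting of the LP degeneracy found numerically in [3,4] holds at every gravitational coupling and in every dimension $d\ge3$. Backreaction adds a second distinction between the two normal phases. Flux can only hinder the instability of the conductor, while in the insulator it promotes the instability when $\gamma<\gamma_*$. For $d=3,4$ and $\Delta\ge d-1$, this range includes the charge of a chiral primary.

The backreacted results concern the threshold $\mu_c$ on the Soliton branch, and we have not determined the global phase diagram. Strong backreaction can make the transition first order [6]. Near $s=1$ the Soliton at $\mu>0$ is metastable with respect to the charged brane, so (11) is best read as an exact charge gap.

The reversal does occur in a regime where the Soliton is favored over the hairless brane. At zero temperature and flux, the ratio of the brane's grand potential [17] to the Soliton's, both being negative, is

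$$\frac{2(d-1)}n\Big(\frac nd\Big)^{d/2}\Big(\frac{\mu z_0}\gamma\Big)^d .$$

The prefactor is less than one for $d=3,4$, and taking $h$ constant in (3) gives $\mu_cz_0<\Delta$. For $\Delta\le\gamma<\gamma_*$, the Soliton on its critical line is therefore favored at small flux and temperature. We have not compared it with hairy branes.

The results of Sections 4.2 and 4.3 are asymptotic and assume the probe limit. Large flux lies in the fundamental domain only when $N$ is large; otherwise they describe an excited flux branch. We have shown that the axial symmetry is broken, but have not located the zeros of the condensate. A vortex lattice on the cigar is the natural candidate, and would give spatial order to the phase interpreted in [4] as a supersolid.
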